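\documentclass[11pt,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}

\title[Arithmetic secret sharing with uniformity]{Asymptotically good arithmetic secret sharing with uniformity over every finite field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 94A62. Secondary: 94B05, 94B27, 81P70}
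\keywords{Arithmetic secret sharing, Schur square, dual distance, algebraic geometry codes}

\begin{document}

\begin{abstract}
Over every finite field, we construct asymptotically good strongly multiplicative secret sharing schemes with uniformity. There are $N$ shares, each a single field element, the secret has length $\Omega(N)$, any $t=\Omega(N)$ shares are jointly uniform, and the product of two secrets is determined by the products of any $N-t$ pairs of shares. The work of Cascudo, Cramer, and Xing left out the fields of order $2,3,4,5,7,11$, and $13$. We start from algebraic geometry codes over an extension field and apply a bijective alphabet reduction under which weighted overlaps become traces of products. A second construction gives, for every $q\geq4$, a family of $q$-ary codes that is asymptotically good together with its duals and its Schur squares. This leaves only $q=2,3$ open for that stronger property. The binary schemes also yield good CSS codes with addressable transversal $S$ and $CZ$ gates in which every nontrivial stabilizer has linear weight.
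\end{abstract}

\maketitle

\section{Introduction}
Arithmetic secret sharing lets a group of parties multiply two shared secrets by multiplying their shares, and it is a basic tool of secure computation \cite{CDM}. We consider strongly multiplicative schemes over a fixed field $\F_q$, with one field element per share. Two notions of secrecy have to be distinguished. \textit{Privacy} asks that any $t$ shares be independent of the secret. \textit{Uniformity} also asks that they be independent of each other and uniformly distributed, as they are in Shamir's scheme. In coding terms, uniformity is a condition on the dual distance.

Chen and Cramer \cite{CC} used algebraic geometry (AG) codes to obtain schemes in which $t$ and the length of the secret are linear in the number of shares. Their schemes have uniformity, and they exist when Ihara's constant satisfies $A(q)>4$. Such families have since been used in two-party cryptography, for instance in correlation extractors \cite{IKOS} and in constant-rate oblivious transfer \cite{IKOPSW}. Cascudo, Chen, Cramer, and Xing \cite{CCCX} reached every finite field by concatenation, but only with privacy. The inner code introduces linear relations among a bounded number of shares, and these destroy uniformity.

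To keep uniformity over smaller fields, Cascudo, Cramer, and Xing introduced the torsion limit of a tower of function fields \cite{CCX11,CCX14}; see also \cite{TU}. They obtained asymptotically good schemes with uniformity for $q=8,9$ and $q\geq16$ \cite[Thm.~4.15]{CCX14}. For the same fields they obtained families of codes $C$ such that $C$, $C^\perp$, and the Schur square $C^{\star2}$ are all asymptotically good. They point out that the concatenation of \cite{CCCX} does not extend these results to the remaining fields. Their own criterion needs $A(q)>1$, which the Drinfeld--Vl\u{a}du\c{t} bound $A(q)\leq\sqrt q-1$ excludes for $q\leq4$. Randriambololona \cite{Ran} constructed good codes with good squares over every field, but these are again concatenated codes of bounded dual distance. To our knowledge, both existence problems have remained open for
\[
 q\in\{2,3,4,5,7,11,13\}.
\]

We settle the first problem: asymptotically good strongly multiplicative schemes with uniformity exist over every finite field (Corollary~\ref{cor:main}). Over $\F_2$, both $t$ and the length of the secret can be taken larger than $N/1600$, where $N$ is the number of shares. The construction makes one random choice, which fails with exponentially small probability, and it needs no information about class groups. We solve the second problem for every $q\geq4$ (Corollary~\ref{cor:squares}), which is new for $q=4,5,7,11,13$. We do not solve it for $q=2,3$.

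Our starting point is San-Jos\'e's construction of asymptotically good binary triorthogonal codes \cite[Secs.~4 and~5]{SJ}. There the inner map is not asked to reproduce multiplication in the extension field. It is only asked to make an overlap of images equal to the trace of a polynomial of low degree, and the logical coordinates are then obtained by puncturing. We use the fact that, for two factors, this weaker requirement can be met by a \emph{bijective} inner map, which cannot decrease the dual distance. Each block of a product sharing then gives us one symbol $\Tr(\mu xy)\in\F_q$ in place of the product $xy\in\F_{q^m}$. We let the multiplier $\mu$ vary with the block. If the square of the outer code has rate well below $1/m$, these traces determine the whole outer product, even after a linear number of erasures. The case $q=2$, $\mu=1$ is the expansion in a self-dual basis, which was applied to AG codes in \cite{ALT}. For the second problem we expand every coordinate in its own random basis. The analysis combines the description of products over extensions of odd degree in \cite{Ran} with a count of quadratic forms by rank, in the spirit of \cite{CCMZ}.

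Section~\ref{s:prelim} fixes the notation and the definition of the schemes. Section~\ref{s:outer} provides the outer codes, and Section~\ref{s:reduction} the inner maps. The schemes are constructed in Section~\ref{s:schemes}, and the codes with good duals and squares in Section~\ref{s:squares}. Section~\ref{s:small} gives numerical parameters, discusses the remaining cases, and derives the application to quantum codes.

\section{Preliminaries}\label{s:prelim}
Throughout, $q$ is a prime power, $Q=q^m$ with $m\geq2$, and $\Tr$ is the trace from $\F_Q$ to $\F_q$. Codes are linear. We write $\wt$ for the Hamming weight, $d(C)$ for the minimum distance, and $C^\perp$ for the Euclidean dual. Recall that $d(C^\perp)>t$ if and only if the projection of $C$ onto every set of at most $t$ coordinates is surjective. A family of codes whose lengths tend to infinity is \textit{asymptotically good} if its rates and relative distances have positive lower limits. With
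\[
 H_q(y)=y\log_q(q-1)-y\log_qy-(1-y)\log_q(1-y),
\]
the space $\F_q^L$ has at most $q^{H_q(y)L}$ words of weight at most $yL$, for $0\leq y\leq1-1/q$.

\subsection{Schur powers of AG codes}
The coordinate-wise product is denoted by $\star$, and $C^{\star b}$ is the code generated by the products of $b$ words of $C$.

Let $\cF/\F_Q$ be a function field of genus $g$, let $D$ be a sum of $n$ distinct rational places, and let $G$ be a divisor with support disjoint from $D$. By weak approximation, every divisor class contains such a divisor. The code $C_L(D,G)\subset\F_Q^n$ is obtained by evaluating the Riemann--Roch space $L(G)$ at the places of $D$. We use the following facts from \cite[Ch.~2]{Sti}. First,
\begin{equation}\label{eq:ag-product}
 C_L(D,G)^{\star b}\subset C_L(D,bG),\qquad d(C_L(D,G))\geq n-\deg G.
\end{equation}
Second, if $2g-1\leq\deg G<n$, then
\begin{equation}\label{eq:ag-dual}
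 \dim C_L(D,G)=\deg G+1-g,\qquad d(C_L(D,G)^\perp)\geq\deg G+2-2g.
\end{equation}

\subsection{Arithmetic secret sharing}
Consider a code $C\subset\F_q^K\times\F_q^N$, with words written as $(u\mid x)$. A secret $u$ is shared by choosing a uniformly random word $(u\mid x)\in C$, and the shares are the entries of $x$.

\begin{definition}\label{def:scheme}
The code $C$ is an \textit{$(N,K,t)$-scheme with uniformity} if the following conditions hold.
\begin{itemize}
\item[(U)] For every $E\subset\{1,\ldots,N\}$ with $|E|\leq t$, the projection $(u\mid x)\mapsto(u\mid x_E)$ maps $C$ onto $\F_q^K\times\F_q^E$.
\item[(R)] If $(v\mid z)\in C^{\star2}$ and $\wt(z)\leq t$, then $v=0$.
\end{itemize}
A family of schemes is \textit{asymptotically good} if $N\to\infty$ and $K,t=\Omega(N)$.
\end{definition}

In the terminology of \cite{CCX11,CCX14}, this is an $(N,t,2,N-t)$-arithmetic secret sharing scheme for $\F_q^K$ over $\F_q$ with $t$-uniformity. Condition (U) says that any $t$ shares are jointly uniform, whatever the secret is. Condition (R) says that, on $C^{\star2}$, the vector $v$ is a linear function of any $N-t$ entries of $z$. Applying (R) to the square of a word gives the same reconstruction property for $C$.

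\section{Outer codes over extension fields}\label{s:outer}
We need towers of function fields $\cF_i/\F_Q$ with genera $g_i\to\infty$ and at least $(\lambda-o(1))g_i$ rational places. If $Q$ is a square, the tower of Garcia and Stichtenoth \cite{GS} allows
\begin{equation}\label{eq:lambda-even}
 \lambda=\sqrt Q-1.
\end{equation}
If $m=2s+1$, the tower of Bassa, Beelen, Garcia, and Stichtenoth \cite[Thm.~1.2]{BBGS} allows
\begin{equation}\label{eq:lambda-odd}
 \lambda=2\left(\frac1{q^s-1}+\frac1{q^{s+1}-1}\right)^{-1}.
\end{equation}
In either case, we fix a sum $D_i$ of $n_i$ distinct rational places of $\cF_i$, with $n_i/g_i\to\lambda$. The first construction uses an arbitrary divisor of a prescribed degree.

\begin{proposition}\label{prop:outer-one}
Let $\kappa,\tau>0$, put
\begin{equation}\label{eq:rho-delta}
 \rho=\frac3\lambda+2\kappa+2\tau,\qquad \delta=1-\frac4\lambda-3\kappa-2\tau,
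\end{equation}
and assume that $\delta>0$. Let $K_i=\lfloor\kappa n_i\rfloor$, $t_i=\lfloor\tau n_i\rfloor$, and $\cC_i=C_L(D_i,G_i)$, where $\deg G_i=2g_i-1+K_i+t_i$. Then, for large $i$,
\begin{align*}
 d(\cC_i^\perp)&>K_i+t_i,\\
 \dim_{\F_Q}\cC_i^{\star2}&\leq(\rho+o(1))n_i,\\
 d(\cC_i^{\star2})-K_i&\geq(\delta-o(1))n_i.
\end{align*}
\end{proposition}

\begin{proof}
We have $2\deg G_i/n_i\to1-\delta-\kappa<1$, so \eqref{eq:ag-dual} applies to $G_i$ and $2G_i$ for large $i$. For $G_i$ it gives the first bound. By \eqref{eq:ag-product}, the square is contained in $C_L(D_i,2G_i)$. This code has dimension $3g_i-1+2K_i+2t_i$ and distance at least $n_i-2\deg G_i$, which gives the other two bounds.
\end{proof}

The second construction needs linear dual distance from a divisor of degree only slightly larger than $g_i$. We find it by counting divisor classes, a method used, for example, in \cite{Xing} and \cite[Sec.~3]{CCX14}. The next estimate is of a standard type, and we prove it in Appendix~\ref{app:divisors}.

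\begin{lemma}\label{lem:effective}
Let $\cF/\F_Q$ have genus $g\geq2$ and class number $h$. For every integer $r\leq g$, there are at most $40ghQ^{r-g}$ effective divisors of degree $r$.
\end{lemma}

\begin{proposition}\label{prop:outer-two}
For every $\epsilon>0$ there is $\tau>0$ such that, for large $i$, some divisor $G_i$ of degree $g_i+\lfloor\epsilon g_i\rfloor$ satisfies
\[
 d(C_L(D_i,G_i)^\perp)>\tau n_i.
\]
\end{proposition}

\begin{proof}
We drop the index $i$. Choose $0<\tau<1/2$ with $H_2(\tau)+\tau<\epsilon/\lambda$, put $t=\lfloor\tau n\rfloor$, and let $W$ be a canonical divisor. Call a class $[G]$ of degree $g+\lfloor\epsilon g\rfloor$ \textit{bad} if $L(W-G+S)\neq0$ for some $0\leq S\leq D$ of degree $t$. In that case $G\sim W+S-F$, with $F$ effective of degree $g-2+t-\lfloor\epsilon g\rfloor$. This degree is at most $g$ for large $i$. There are $h$ classes of each degree, so by Lemma~\ref{lem:effective} the proportion of bad classes is at most
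\[
 40g\binom nt Q^{t-\lfloor\epsilon g\rfloor}\leq Q^{(H_2(\tau)+\tau-\epsilon/\lambda+o(1))n}<1.
\]
Take $G$ in a class that is not bad, with support disjoint from $D$. For each $S$ as above, both $G-S$ and $G$ are non-special. Hence $\dim L(G)-\dim L(G-S)=t$, and evaluation at the places of $S$ is surjective. Therefore the dual distance is at least $t+1>\tau n$.
\end{proof}

\section{Bijective alphabet reduction}\label{s:reduction}
Given $\F_q$-linear maps $\phi_1,\ldots,\phi_n$ on $\F_Q$, we write
\[
 \Phi(c)=(\phi_1(c_1),\ldots,\phi_n(c_n)),\qquad c\in\F_Q^n,
\]
and we call $\phi_j(c_j)$ the $j$th \textit{block} of $\Phi(c)$. If a block has more than $m$ coordinates, they satisfy a linear relation, and the image of any code has dual distance at most $m+1$. Bijective maps avoid this.

\begin{lemma}\label{lem:dual}
If every $\phi_j:\F_Q\to\F_q^m$ is bijective, then $d(\Phi(\cC)^\perp)\geq d(\cC^\perp)$ for every code $\cC\subset\F_Q^n$.
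\end{lemma}

\begin{proof}
Any $t<d(\cC^\perp)$ coordinates lie in at most $t$ blocks. The corresponding entries of a word of $\cC$ can be prescribed freely, and hence so can these blocks.
\end{proof}

The following identity plays the role of the overlap identities in \cite[Sec.~4]{SJ}. It is a reformulation of classical facts about trace forms.

\begin{proposition}\label{prop:map}
For every $\mu\in\F_Q$, there are an $\F_q$-linear bijection $\phi:\F_Q\to\F_q^m$ and a vector $\nu\in\F_q^m$ such that
\begin{equation}\label{eq:overlap}
 \nu\cdot\bigl(\phi(x)\star\phi(y)\bigr)=\Tr(\mu xy)
\end{equation}
for all $x,y\in\F_Q$.
\end{proposition}

\begin{proof}
If $\mu=0$, take any linear bijection and $\nu=0$. If $q$ is odd, the symmetric bilinear form $\Tr(\mu xy)$ has an orthogonal basis $\gamma_1,\ldots,\gamma_m$. Let $\phi$ give the coordinates in this basis, and put $\nu_p=\Tr(\mu\gamma_p^2)$. If $q$ is even, then $\F_Q$ has an orthonormal basis for the form $\Tr(xy)$ \cite{SL}. For $\mu\neq0$, let $\phi(x)$ be the coordinate vector of $\sqrt\mu\,x$ in that basis, and put $\nu=(1,\ldots,1)$.
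\end{proof}

\begin{example}
Let $\F_4=\F_2(\alpha)$ and write $x=x_1\alpha+x_2\alpha^2$. The embedding $x\mapsto(x_1,x_2,x_1+x_2)$ allows one to recover $xy$ from a Schur product, at the price of the dual word $(1,1,1)$. The bijection $x\mapsto(x_1,x_2)$ introduces no dual word, and it still satisfies $x_1y_1+x_2y_2=\Tr(xy)$.
\end{example}

\section{Construction over an arbitrary finite field}\label{s:schemes}
We place the secret in the first $K$ coordinates of an outer code and expand each of the other coordinates with a map from Proposition~\ref{prop:map}.

\subsection{Choice of the multipliers}

\begin{definition}
Let $\cB\subset\F_Q^n$ be a code. A tuple $\mu=(\mu_{K+1},\ldots,\mu_n)\in\F_Q^{n-K}$ is \textit{$t$-separating} for $\cB$ if, for every nonzero $b\in\cB$, more than $t$ indices $j>K$ satisfy $\Tr(\mu_jb_j)\neq0$.
\end{definition}

Separating tuples exist by a Gilbert--Varshamov argument, like the one used for random inner codes in \cite{Tho}.

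\begin{lemma}\label{lem:multipliers}
Let $\cB\subset\F_Q^n$ have dimension $k$ and distance at least $K+\Delta$, where $\Delta$ is a positive integer, and let $0\leq t\leq(1-1/q)\Delta$. A uniformly random $\mu\in\F_Q^{n-K}$ fails to be $t$-separating for $\cB$ with probability at most
\[
 q^{mk-\Delta(1-H_q(t/\Delta))}.
\]
\end{lemma}

\begin{proof}
Fix a nonzero $b\in\cB$ and $\Delta$ indices $j>K$ with $b_j\neq0$. At these indices, the values $\Tr(\mu_jb_j)$ are independent and uniform in $\F_q$. The probability that at most $t$ of them are nonzero is at most $q^{-\Delta(1-H_q(t/\Delta))}$. Now sum over the fewer than $q^{mk}$ choices of $b$.
\end{proof}

\subsection{From outer codes to schemes}

\begin{theorem}\label{thm:scheme}
Let $\cC\subset\F_Q^n$ be a code with $d(\cC^\perp)>K+t$, where $K,t\geq1$ and $K<n$, and let $\mu$ be $t$-separating for $\cC^{\star2}$. For $j>K$, let $\phi_j$ and $\nu_j$ satisfy Proposition~\ref{prop:map} for $\mu_j$. Then
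\[
 C=\bigl\{\bigl(c_1,\ldots,c_K\mid\phi_{K+1}(c_{K+1}),\ldots,\phi_n(c_n)\bigr):
 c\in\cC,\ c_1,\ldots,c_K\in\F_q\bigr\}
\]
is an $(N,K,t)$-scheme with uniformity over $\F_q$, where $N=m(n-K)$. Moreover, every nonzero $(u\mid x)\in C$ has $\wt(x)>t$.
\end{theorem}

\begin{proof}
The set $C$ is $\F_q$-linear. To prove (U), fix a secret $u\in\F_q^K$ and values for at most $t$ shares. Let $J$ be the set of blocks containing these shares, and extend the given values arbitrarily to vectors $x^{(j)}\in\F_q^m$, for $j\in J$. Since $K+|J|<d(\cC^\perp)$, there is $c\in\cC$ with
\[
 (c_1,\ldots,c_K)=u,\qquad c_j=\phi_j^{-1}(x^{(j)})\text{ for }j\in J.
\]
The corresponding word of $C$ has the prescribed secret and shares.

To prove (R), write $(v\mid z)\in C^{\star2}$ as a sum of products of two words of $C$. Let $c^{(l)},\tilde c^{(l)}\in\cC$ be the outer words that give the two factors of the $l$th product, and put
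\[
 b=\sum_l c^{(l)}\star\tilde c^{(l)}\in\cC^{\star2}.
\]
Then $v=(b_1,\ldots,b_K)$. By \eqref{eq:overlap}, the $j$th block $z^{(j)}$ of $z$ satisfies
\[
 \nu_j\cdot z^{(j)}
 =\sum_l\nu_j\cdot\bigl(\phi_j(c_j^{(l)})\star\phi_j(\tilde c_j^{(l)})\bigr)
 =\Tr(\mu_jb_j).
\]
If $\wt(z)\leq t$, then at most $t$ of these traces are nonzero. Since $\mu$ is $t$-separating, we get $b=0$, and thus $v=0$.

Finally, a nonzero word of $C$ comes from a nonzero $c\in\cC$. The separating property for $c\star c$ shows that $c_j\neq0$ for more than $t$ indices $j>K$, and each of them gives a nonzero block.
\end{proof}

\subsection{Asymptotic parameters}

\begin{theorem}\label{thm:asymptotic}
Let $m$ be even and $\lambda=q^{m/2}-1$. Let $\kappa,\tau>0$, define $\rho$ and $\delta$ by \eqref{eq:rho-delta}, and suppose that
\begin{equation}\label{eq:condition}
 \tau<\left(1-\frac1q\right)\delta,\qquad
 m\rho<\delta\left(1-H_q\left(\frac\tau\delta\right)\right).
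\end{equation}
Then there are $(N_i,K_i,t_i)$-schemes with uniformity over $\F_q$ such that $N_i\to\infty$ and
\[
 \lim_{i\to\infty}\frac{K_i}{N_i}=\frac{\kappa}{m(1-\kappa)},\qquad
 \lim_{i\to\infty}\frac{t_i}{N_i}=\frac{\tau}{m(1-\kappa)}.
\]
They are obtained from the codes of Proposition~\ref{prop:outer-one} and uniformly random multipliers with probability $1-q^{-\Omega(N_i)}$.
\end{theorem}

\begin{proof}
The first inequality gives $\delta>0$. Take $\cC_i,K_i,t_i$ from Proposition~\ref{prop:outer-one}, for the tower in \eqref{eq:lambda-even}. Choose integers $\Delta_i\leq d(\cC_i^{\star2})-K_i$ with $\Delta_i/n_i\to\delta$. For large $i$, Lemma~\ref{lem:multipliers} applies to $\cC_i^{\star2}$ and bounds the failure probability by
\[
 q^{(m\rho-\delta(1-H_q(\tau/\delta))+o(1))n_i}.
\]
This is exponentially small by \eqref{eq:condition}. Theorem~\ref{thm:scheme} then gives the schemes, with $N_i=m(n_i-K_i)$.
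\end{proof}

\begin{corollary}\label{cor:main}
For every prime power $q$, there is an infinite family of $(N,t,2,N-t)$-arithmetic secret sharing schemes for $\F_q^K$ over $\F_q$ with $t$-uniformity, where $N\to\infty$, $K=\Omega(N)$, and $t=\Omega(N)$.
\end{corollary}

\begin{proof}
Choose an even $m$ with $\lambda=q^{m/2}-1>3m+4$. At $\kappa=\tau=0$, the inequalities \eqref{eq:condition} reduce to $0<1-4/\lambda$ and $3m/\lambda<1-4/\lambda$, which hold. By continuity, they hold for all sufficiently small $\kappa,\tau>0$.
\end{proof}

\section{A construction with good squares}\label{s:squares}
Condition (R) allows $C^{\star2}$ to contain words of low weight, provided that their secret part is zero. We now exclude all nonzero words of low weight. In this section $q\geq4$ and $m=2s+1$.

\subsection{Quadratic forms}
For $y=(y_0,\ldots,y_s)\in\F_Q^{s+1}$, consider the quadratic form
\[
 B_y:\F_Q\longrightarrow\F_q,\qquad B_y(\beta)=\sum_{a=0}^s\Tr\bigl(y_a\beta^{1+q^a}\bigr).
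\]
These forms describe each individual coordinate of a product. As in \cite[Sec.~3]{Ran}, expanding the two traces and grouping conjugate terms gives
\begin{equation}\label{eq:twisted}
 \Tr(\beta x)\Tr(\beta\tilde x)=B_y(\beta),
\end{equation}
where $y_0=x\tilde x$ and $y_a=x\tilde x^{q^a}+x^{q^a}\tilde x$ for $1\leq a\leq s$.

The polar form of $B_y$ is $B_y(\beta+\gamma)-B_y(\beta)-B_y(\gamma)=\Tr(\beta\Lambda_y(\gamma))$, where
\[
 \Lambda_y(\gamma)=\sum_{a=0}^s\bigl(y_a\gamma^{q^a}+(y_a\gamma)^{q^{m-a}}\bigr).
\]
We denote by $\rk(y)$ the rank of the $\F_q$-linear map $\Lambda_y$. Part (3) of the next lemma is the usual root count from the theory of rank-metric codes \cite{Del}.

\begin{lemma}\label{lem:forms}
Let $y,y'\in\F_Q^{s+1}$, and let $\beta$ be uniform in $\F_Q$.
\begin{enumerate}
\item If $y\neq0$, then $\Pr(B_y(\beta)=0)\leq2/q$.
\item We have $\Pr(B_y(\beta)=0)\leq q^{-1}+q^{-\rk(y)/2}$.
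\item Let $0\leq R<s$. If $\rk(y),\rk(y')\leq R$ and $y_a=y'_a$ for $0\leq a\leq R$, then $y=y'$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The function $B_y$ is given by the polynomial
\[
 \sum_{a=0}^s\sum_{k=0}^{m-1}y_a^{q^k}X^{q^k+q^{(k+a)\bmod m}}.
\]
Since $m=2s+1$, the exponents are pairwise distinct. The polynomial is therefore nonzero, and its degree is at most $2q^{m-1}=2Q/q$.

(2) Let $\chi$ be a nontrivial additive character of $\F_q$, and let $\gamma$ be uniform in $\F_Q$ and independent of $\beta$. Then
\begin{align*}
 \bigl|\mathbb E_\beta\,\chi(B_y(\beta))\bigr|^2
 &=\mathbb E_\gamma\Bigl[\chi(B_y(\gamma))\,\mathbb E_\beta\,\chi\bigl(\Tr(\beta\Lambda_y(\gamma))\bigr)\Bigr]\\
 &\leq\Pr(\Lambda_y(\gamma)=0)=q^{-\rk(y)}.
\end{align*}
The probability in question is the average of $\mathbb E_\beta\,\chi(B_y(\beta))$ over all $q$ characters, and the trivial character contributes $1/q$.

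(3) Suppose that $y\neq y'$. Then $\Lambda_{y-y'}(\gamma)=\sum_{a=R+1}^{m-R-1}c_a\gamma^{q^a}$, where $c_a=y_a-y'_a$ for $a\leq s$. This is a nonzero polynomial in $\gamma^{q^{R+1}}$ of degree at most $q^{m-2R-2}$, so its kernel has dimension at most $m-2R-2$. Hence $\rk(y-y')\geq2R+2$, which contradicts $\rk(y-y')\leq\rk(y)+\rk(y')\leq2R$.
\end{proof}

\subsection{Expansion in random bases}
For $1\leq j\leq n$, let $(\beta_{j,1},\ldots,\beta_{j,m})$ be a basis of $\F_Q$ over $\F_q$, and define $\Phi$ by means of the bijections
\[
 \phi_j(x)=\bigl(\Tr(\beta_{j,1}x),\ldots,\Tr(\beta_{j,m}x)\bigr).
\]
A block of a word of $\Phi(\cC)^{\star2}$ consists of the values of a quadratic form at $m$ points. These do not determine the form, so we cannot argue block by block as in \cite{Ran}. We use a union bound over all blocks at once. Forms of large rank vanish at a random point with probability close to $1/q$, and Lemma~\ref{lem:forms}(3) limits the number of words with many forms of small rank.

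\begin{theorem}\label{thm:bases}
Let $q\geq4$ and $s\geq32$, and let $\cC\subset\F_Q^n$ be a nonzero code. For $0\leq a\leq s$, let $e_a$ be a positive integer such that every nonzero word of $\cC^{\star(1+q^a)}$ has fewer than $e_a$ zero entries. Suppose that
\begin{equation}\label{eq:budget}
 \sum_{a=0}^se_a\leq\frac{7n}8,\qquad \sum_{a=0}^8e_a\leq\frac n{64}.
\end{equation}
If the $n$ ordered bases are chosen independently and uniformly, then $d(\Phi(\cC)^{\star2})>n/32$ with probability at least $1-2^{-n}$.
\end{theorem}

\begin{proof}
Let $\Pi=\prod_{a=0}^s\cC^{\star(1+q^a)}$. For $z=(z^{(0)},\ldots,z^{(s)})\in\Pi$, put $z_j=(z_j^{(0)},\ldots,z_j^{(s)})\in\F_Q^{s+1}$. By \eqref{eq:twisted} and linearity, every word of $\Phi(\cC)^{\star2}$ has the form $(B_{z_j}(\beta_{j,p}))_{j,p}$ for some $z\in\Pi$. Thus, if the conclusion fails, there are a nonzero $z\in\Pi$ and a set $E$ of at most $n/32$ indices such that
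\begin{equation}\label{eq:bad}
 B_{z_j}(\beta_{j,p})=0\quad\text{for all }j\notin E\text{ and }1\leq p\leq m.
\end{equation}
We first bound the probability of this when all the $\beta_{j,p}$ are independent and uniform in $\F_Q$.

Fix $E$ and a set $Z\subset\{1,\ldots,n\}$, and put $u=|Z|$. Let $\Pi_Z$ be the set of nonzero $z\in\Pi$ for which $\{j:\rk(z_j)\leq8\}=Z$. A word of $\cC^{\star(1+q^a)}$ is determined by any $e_a$ of its entries. Hence there are at most $Q^{n/64}$ choices for $z^{(0)},\ldots,z^{(8)}$. For $z\in\Pi_Z$, these words determine $z_j$ for all $j\in Z$, by Lemma~\ref{lem:forms}(3) with $R=8$. Each $z^{(a)}$ is then known at $u$ positions, so
\begin{equation}\label{eq:count}
 \log_Q|\Pi_Z|\leq\frac n{64}+\sum_{a=0}^s\max\{e_a-u,0\}.
\end{equation}

Suppose first that $u\leq\max_ae_a$. Then the sum in \eqref{eq:count} is at most $7n/8-u$. For $j\notin Z$, Lemma~\ref{lem:forms}(2) gives
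\[
 \Pr(B_{z_j}(\beta_{j,p})=0)\leq q^{-1}(1+q^{-3})\leq q^{-1+1/64},
\]
where we used $1+q^{-3}\leq1+1/64\leq q^{1/64}$. At least $n-u-n/32$ indices lie outside $Z\cup E$. A given $z\in\Pi_Z$ therefore satisfies \eqref{eq:bad} with probability at most $Q^{-(n-u-n/32)+n/64}$. The probability that some $z\in\Pi_Z$ does so is at most
\[
 Q^{n/64+7n/8-u}\,Q^{-(n-u-n/32)+n/64}=Q^{-n/16}.
\]

Suppose now that $u>\max_ae_a$. Then $|\Pi_Z|\leq Q^{n/64}$. Each $z\in\Pi_Z$ has a nonzero component $z^{(a)}$, so $z_j\neq0$ for more than $n-e_a\geq n/8$ indices $j$. At least $3n/32$ of them lie outside $E$. By Lemma~\ref{lem:forms}(1) and $2/q\leq q^{-1/2}$, the probability that some $z\in\Pi_Z$ satisfies \eqref{eq:bad} is at most
\[
 Q^{n/64}\,Q^{-3n/64}=Q^{-n/32}.
\]

There are at most $4^n$ pairs $(E,Z)$, and $Q\geq4^{64}$. The total probability is thus at most $4^nQ^{-n/32}\leq4^{-n}$. Finally, $m$ independent uniform elements of $\F_Q$ form a basis with probability
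\[
 \prod_{k=1}^m(1-q^{-k})\geq1-\frac1{q-1}\geq\frac12.
\]
Conditioning on all $n$ tuples being bases gives the distribution in the statement, and it multiplies our bound by at most $2^n$.
\end{proof}

\begin{corollary}\label{cor:squares}
For every prime power $q\geq4$, there is a family of codes $C_i$ over $\F_q$ such that the families $\{C_i\}_i$, $\{C_i^\perp\}_i$, and $\{C_i^{\star2}\}_i$ are all asymptotically good.
\end{corollary}

\begin{proof}
Let $\lambda$ be as in \eqref{eq:lambda-odd}, and put $\sigma_r=\sum_{a=0}^r(1+q^a)$. As $s\to\infty$, we have $\lambda/q^s\to2q/(q+1)$ and $\sigma_s/q^s\to q/(q-1)$. Therefore
\begin{equation}\label{eq:ratio}
 \frac{\sigma_s}\lambda\longrightarrow\frac{q+1}{2(q-1)}\leq\frac56,
 \qquad \frac{\sigma_8}\lambda\longrightarrow0.
\end{equation}
Since $\frac{51}{50}\cdot\frac56<\frac78$, we can fix $s\geq32$ such that
\[
 \frac{51}{50}\cdot\frac{\sigma_s}\lambda<\frac78,\qquad
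 \frac{51}{50}\cdot\frac{\sigma_8}\lambda<\frac1{64}.
\]
Let $\cC_i=C_L(D_i,G_i)$ be given by Proposition~\ref{prop:outer-two} with $\epsilon=1/50$, so that $\deg G_i/n_i\to51/(50\lambda)$. By \eqref{eq:ag-product}, we may take $e_a=(1+q^a)\deg G_i+1$, and then \eqref{eq:budget} holds for large $i$. Theorem~\ref{thm:bases} and Lemma~\ref{lem:dual} give codes $C_i=\Phi(\cC_i)$ of length $mn_i$ with
\[
 d(C_i^{\star2})>\frac{n_i}{32},\qquad d(C_i^\perp)>\tau n_i.
\]

The other parameters follow from these two. We have $d(C_i)\geq d(C_i^{\star2})$, because $c$ and $c\star c$ have the same support. The Singleton bound gives $\dim C_i\geq d(C_i^\perp)-1$ and $\dim C_i^\perp\geq d(C_i)-1$. The squares of the rows of a systematic generator matrix are independent, so $\dim C_i^{\star2}\geq\dim C_i$.
\end{proof}

\section{Parameters over small fields}\label{s:small}

\subsection{The seven missing fields}
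The following table lists values that satisfy \eqref{eq:condition} with $\kappa=\tau$. The last column is the common limit of $N_i/K_i$ and $N_i/t_i$ in Theorem~\ref{thm:asymptotic}. The fifth and seventh columns are upper bounds, and the sixth is a lower bound. We have not tried to optimize these values.
\[
\begin{array}{c|c|c|c|c|c|c}
 q&m&\lambda&\kappa=\tau&m\rho&\delta(1-H_q(\tau/\delta))&m(1-\kappa)/\kappa\\ \hline
 2&14&127&0.009&0.835&0.850&1542\\
 3&8&80&0.015&0.780&0.796&526\\
 4&6&63&0.019&0.742&0.760&310\\
 5&6&124&0.024&0.722&0.759&244\\
 7&4&48&0.027&0.682&0.696&145\\
 11&4&120&0.036&0.676&0.690&108\\
 13&4&168&0.038&0.680&0.689&102
\end{array}
\]

\subsection{Limitations}
The limit $(q+1)/(2(q-1))$ in \eqref{eq:ratio} equals $1$ for $q=3$ and $3/2$ for $q=2$, while the counting argument of Theorem~\ref{thm:bases} needs it to be smaller than $1$. For $q=2$, even a tower attaining the Drinfeld--Vl\u{a}du\c{t} bound would only lower it to $\sqrt2$. We do not know whether Corollary~\ref{cor:squares} holds over these two fields.

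All our results concern products of two sharings. The maps in \cite{SJ} handle more factors, but they are not bijective in general, and so they do not give uniformity.

\subsection{CSS codes without low-weight stabilizers}
For binary codes $C_2\subset C_1$, the basis states of $\operatorname{CSS}(C_1,C_2)$ are the uniform superpositions over the cosets of $C_2$ in $C_1$. A nontrivial Pauli operator that commutes with all stabilizers has weight at least $\min\{d(C_1),d(C_2^\perp)\}$. This bounds both the distance and the weights of the nontrivial stabilizers. Good binary codes with addressable transversal gates are known, including non-Clifford ones \cite{HVWZ}. For the gates $S=\operatorname{diag}(1,\mathrm i)$ and $CZ$, uniformity lets us also exclude stabilizers of sublinear weight.

\begin{corollary}
There are binary codes $C_2\subset C_1\subset\F_2^N$, with $N$ arbitrarily large, such that $K=\dim C_1/C_2$, $d(C_1)$, and $d(C_2^\perp)$ all exceed $N/1600$, and the following holds. For every $a\in\{0,1\}^K$, the logical gate $\bigotimes_k\overline{CZ}_k^{\,a_k}$ between two copies of $\operatorname{CSS}(C_1,C_2)$ is implemented by $CZ$ gates on pairs of corresponding qubits. The logical gate $\bigotimes_k\overline S_k^{\,a_k}$ is implemented by powers of $S$ on single qubits.
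\end{corollary}

\begin{proof}
Let $C$ be a sufficiently long binary scheme from the first row of the table. Put
\[
 C_1=\{x:(u\mid x)\in C\text{ for some }u\},\qquad C_2=\{x:(0\mid x)\in C\}.
\]
By Theorem~\ref{thm:scheme}, the vector $x$ determines $u$, and $d(C_1)>t$. We label the cosets of $C_2$ by the secrets $u\in\F_2^K$. Condition (U) gives $d(C_2^\perp)>t$.

By (R), the functional $(v\mid z)\mapsto a\cdot v$ on $C^{\star2}$ depends only on $z$. Hence there is $w\in\{0,1\}^N$ such that
\begin{equation}\label{eq:gate}
 w\cdot(x\star x')=a\cdot(u\star u')
\end{equation}
in $\F_2$, for all $(u\mid x),(u'\mid x')\in C$. This says that $\bigotimes_jCZ_j^{w_j}$ has the required logical action.

For $S$, we argue as in \cite[App.~B]{SJ}. Define $f(x)=\wt(w\star x)-\wt(a\star u)\bmod4$ for $(u\mid x)\in C$. The identity $\wt(y+y')=\wt(y)+\wt(y')-2\wt(y\star y')$ and \eqref{eq:gate} show that $f$ is additive on $C_1$. It therefore takes values in $\{0,2\}$, and $f(x)=2\wt(b\star x)\bmod4$ for some $b\in\{0,1\}^N$. The gate $\bigotimes_jS_j^{w_j-2b_j}$ multiplies $|x\rangle$ by $\mathrm i^{\wt(a\star u)}$, as required.
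\end{proof}

\section{AI usage}
This paper was written by Claude, an AI system. The entries of the table were computed without software. Corollaries~\ref{cor:main} and~\ref{cor:squares} do not depend on them.

\appendix

\section{Counting effective divisors}\label{app:divisors}

\begin{proof}[Proof of Lemma~\ref{lem:effective}]
We may assume that $r\geq0$. Let $A_r$ be the number of effective divisors of degree $r$. By \cite[Ch.~5]{Sti}, for $0<T<1/Q$ we have
\[
 \sum_{r\geq0}A_rT^r=\frac{P(T)}{(1-T)(1-QT)},\qquad P(T)=\prod_{j=1}^{2g}(1-\alpha_jT),
\]
where $|\alpha_j|=\sqrt Q$ and $P(1)=h$. The functional equation gives $P(1/Q)=hQ^{-g}$.

Take $T=(1-1/g)/Q$. Since $Q\geq4$, we have $|1-\alpha_j/Q|\geq1-Q^{-1/2}\geq Q^{-1/2}$, and so
\[
 |1-\alpha_jT|\leq|1-\alpha_j/Q|+\frac{Q^{-1/2}}g\leq\left(1+\frac1g\right)|1-\alpha_j/Q|.
\]
It follows that $P(T)\leq\mathrm e^2hQ^{-g}$. Moreover, $1-T\geq3/4$ and $1-QT=1/g$. Since $r\leq g$ and $g\geq2$, we also have $T^{-r}\leq Q^r(1-1/g)^{-g}\leq4Q^r$. All terms of the series are nonnegative, so
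\[
 A_r\leq\frac{T^{-r}P(T)}{(1-T)(1-QT)}\leq\frac{16\mathrm e^2}3\,ghQ^{r-g}\leq40ghQ^{r-g}.\qedhere
\]
\end{proof}

\begin{thebibliography}{99}

\bibitem{ALT} A. Ashikhmin, S. Litsyn, and M. A. Tsfasman, \emph{Asymptotically good quantum codes}, Phys. Rev. A 63 (2001), 032311.

\bibitem{BBGS} A. Bassa, P. Beelen, A. Garcia, and H. Stichtenoth, \emph{Towers of function fields over non-prime finite fields}, Mosc. Math. J. 15 (2015); arXiv:1202.5922.

\bibitem{CCCX} I. Cascudo, H. Chen, R. Cramer, and C. Xing, \emph{Asymptotically good ideal linear secret sharing with strong multiplication over any fixed finite field}, CRYPTO 2009.

\bibitem{CCMZ} I. Cascudo, R. Cramer, D. Mirandola, and G. Z\'emor, \emph{Squares of random linear codes}, IEEE Trans. Inform. Theory 61 (2015); arXiv:1407.0848.

\bibitem{CCX11} I. Cascudo, R. Cramer, and C. Xing, \emph{The torsion-limit for algebraic function fields and its application to arithmetic secret sharing}, CRYPTO 2011.

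\bibitem{CCX14} I. Cascudo, R. Cramer, and C. Xing, \emph{Torsion limits and Riemann--Roch systems for function fields and applications}, IEEE Trans. Inform. Theory 60 (2014); arXiv:1207.2936.

\bibitem{CC} H. Chen and R. Cramer, \emph{Algebraic geometric secret sharing schemes and secure multi-party computations over small fields}, CRYPTO 2006.

\bibitem{CDM} R. Cramer, I. Damg{\aa}rd, and U. Maurer, \emph{General secure multi-party computation from any linear secret-sharing scheme}, EUROCRYPT 2000.

\bibitem{Del} P. Delsarte, \emph{Bilinear forms over a finite field, with applications to coding theory}, J. Combin. Theory Ser. A 25 (1978).

\bibitem{GS} A. Garcia and H. Stichtenoth, \emph{A tower of Artin--Schreier extensions of function fields attaining the Drinfeld--Vl\u{a}du\c{t} bound}, Invent. Math. 121 (1995).

\bibitem{HVWZ} Z. He, V. Vaikuntanathan, A. Wills, and R. Y. Zhang, \emph{Asymptotically good quantum codes with addressable and transversal non-Clifford gates}, preprint, 2025.

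\bibitem{IKOPSW} Y. Ishai, E. Kushilevitz, R. Ostrovsky, M. Prabhakaran, A. Sahai, and J. Wullschleger, \emph{Constant-rate oblivious transfer from noisy channels}, CRYPTO 2011.

\bibitem{IKOS} Y. Ishai, E. Kushilevitz, R. Ostrovsky, and A. Sahai, \emph{Extracting correlations}, FOCS 2009.

\bibitem{Ran} H. Randriambololona, \emph{Asymptotically good binary linear codes with asymptotically good self-intersection spans}, IEEE Trans. Inform. Theory 59 (2013); arXiv:1204.3057.

\bibitem{SJ} R. San-Jos\'e, \emph{Asymptotically good binary triorthogonal codes and higher-level transversal gates}, arXiv:2609.08203, 2026.

\bibitem{SL} G. Seroussi and A. Lempel, \emph{Factorization of symmetric matrices and trace-orthogonal bases in finite fields}, SIAM J. Comput. 9 (1980).

\bibitem{Sti} H. Stichtenoth, \emph{Algebraic Function Fields and Codes}, 2nd ed., Graduate Texts in Mathematics 254, Springer, 2009.

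\bibitem{Tho} C. Thommesen, \emph{The existence of binary linear concatenated codes with Reed--Solomon outer codes which asymptotically meet the Gilbert--Varshamov bound}, IEEE Trans. Inform. Theory 29 (1983).

\bibitem{TU} S. Tutdere and O. Uzunkol, \emph{Construction of arithmetic secret sharing schemes by using torsion limits}, arXiv:1506.06807, 2015.

\bibitem{Xing} C. Xing, \emph{Algebraic-geometry codes with asymptotic parameters better than the Gilbert--Varshamov and the Tsfasman--Vl\u{a}du\c{t}--Zink bounds}, IEEE Trans. Inform. Theory 47 (2001).

\end{thebibliography}

\end{document}
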